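\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wh}{\widehat}
\newcommand{\Proof}{\noindent{\it Proof}. }

\title{\bf Universal Baxter operator for the loop group $GL(\ell+1,\RR((t)))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a universal Baxter operator for the affine Lie algebra
$\wh{\mathfrak{gl}}_{\ell+1}$. It is an explicit Gaussian measure, and it
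belongs to a spherical Hecke algebra of $GL(\ell+1)$ over the two-dimensional
local field $\RR((t))$ at the critical level. On Whittaker functions it
descends to the Pasquier-Gaudin $\CQ$-operator of the closed Toda chain. At
$t=0$ it reduces to the operator of Gerasimov, Lebedev and Oblezin, whose
eigenvalues are Archimedean $L$-factors. We also prove that the Baxter
operators are complete: in a faithful family of unitary representations of the
Borel subgroup their joint spectrum is simple, and every Hecke operator is a
function of them. In particular the Hecke algebra is commutative. At all other
levels it is supported on the center of the group.
\end{abstract}

\section{Introduction}

Baxter's $\CQ$-operator \cite{Ba} first appeared in integrable systems with
affine symmetry. For the closed Toda chain Pasquier and Gaudin \cite{PG}
realized it as an integral operator. Gerasimov, Lebedev and Oblezin
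\cite[Theorem 5.1]{GLO1} found the group-theoretic origin of its analog for
the open chain. They showed that the element
\begin{equation}\label{GLO}
2^{\ell+1}|\det g|^{s+\frac{\ell}{2}}\,e^{-\pi\Tr g^Tg}
\end{equation}
of the spherical Hecke algebra of $GL(\ell+1,\RR)$ descends to the
$\CQ$-operator on Whittaker functions, with the local Archimedean $L$-factor as
its eigenvalue. They called (\ref{GLO}) the universal Baxter operator. This
result was later extended to $SO_{2\ell}$ and $Sp_{2\ell}$ \cite{GL} and to
non-spherical principal series \cite{GLO3}. For more general reductive groups
and $L$-factors, the corresponding Hecke elements are defined spectrally in
\cite{Lu}.

All these groups are finite-dimensional. The introduction of \cite{GLO1}
suggests that the eigenvalues of affine $\CQ$-operators should be
$L$-factors related to two-dimensional local fields, and \cite{GLO2} develops
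this proposal for Toda chains. To our knowledge, no Hecke element behind the
Pasquier-Gaudin operator has been given.

In this paper we construct such an element for $GL(\ell+1,\RR((t)))$. It is the
Gaussian measure on periodic triangular matrices. Convolution with it commutes
with the whole loop group acting at the critical level. It descends to the
Pasquier-Gaudin operator, and the specialization $t=0$ gives back the theorem
of \cite{GLO1}. The choice of level is forced, because at any other level all
Hecke measures are supported on scalar matrices.

For $GL(\ell+1,\RR)$ the $L$-factor determines the spherical representation,
and hence the eigenvalues of all Hecke operators. For the loop group this is a
much less evident property. Whittaker functions see only two diagonals of an
infinite matrix, and no Cartan decomposition is at our disposal. The larger
part of the paper is devoted to this point. We consider generic irreducible
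representations of the Borel subgroup involving arbitrarily many diagonals, and
prove that the eigenvalue of the Baxter operator determines the eigenvector.
The commutativity of the Hecke algebra follows.

Several ingredients have close relatives in the literature. The relation of
the closed Toda chain to Borel subgroups of loop groups and to the critical
level is due to Goodman and Wallach \cite{GW} and Etingof \cite{Et}. Braverman
and Kazhdan \cite{BK} constructed a large commutative subalgebra in a
critical-level Hecke algebra over a non-Archimedean two-dimensional field.
Invariant measures on formal completions of loop groups were studied by
Pickrell \cite{Pi}, and Gaussian matrix power series by Krishnapur \cite{Kr}.
The idea that one quadratic Hamiltonian can determine a whole commutative
algebra appears in \cite{Ry}. Proving simplicity of a spectrum by following
analytic eigenvalue branches to a degenerate limit is the strategy of
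\cite{HJ}.

We do not treat other affine types. Beyond the Whittaker case we show that the
eigenvalues are entire functions of $s$, but we obtain no closed formula for
them.

Section 2 describes the loop group and recalls the Pasquier-Gaudin operator.
In Section 3 we define the Hecke algebra, state the main result, Theorem
\ref{Main}, and prove its first two parts. Section 4 relates Hecke operators to
a Laplace operator, whose spectrum is studied in Section 5. Section 6 finishes
the proof.

\section{Baxter operator for $\wh{\mathfrak{gl}}_{\ell+1}$}

\subsection{The loop group and its symmetric space}

Let $n=\ell+1\geq2$ and $G=GL(n,\RR((t)))$. Extend the standard basis of
$\RR((t))^n$ by $e_{i+n}=te_i$. Then
$\mathfrak{g}={\rm Mat}_n(\RR((t)))$ becomes the algebra of real
$\ZZ\times\ZZ$ matrices with $g_{i+n,j+n}=g_{ij}$ and $g_{ij}=0$ for $i-j\ll0$.
We call $i-j$ the height of an entry, write $E_{ij}$ for the periodic matrix
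units, and put $\Tr g=\sum_{i=1}^ng_{ii}$. A band matrix is one in which only
finitely many heights occur.

Let $K\subset G$ be the group of orthogonal band matrices. Let $B=AN$ be the
group of lower triangular matrices with positive diagonal entries $a_i=a_i(b)$,
with the product topology, and put $|b|=a_1\cdots a_n$. The group $K$ contains
the shift $\tau e_i=e_{i+1}$ and the subgroups $K_i\simeq O(2)$, $i\in\ZZ/n$,
acting in the plane of $e_i,e_{i+1}$ and its periodic translates. By the
Iwahori-Bruhat decomposition, $G$ is generated by $\tau$ and the groups
$BK_i=K_iB$. Since $\tau$ normalizes $B$ and $B\cap K=1$, it follows that
$G=BK$ and that $\tau$ and the $K_i$ generate $K$.

We identify $G/K$ with $B$, writing $gb\in(g\cdot b)K$. Then
\begin{equation}\label{act}
\tau\cdot b=\tau b\tau^{-1},\qquad k\cdot b=k\,b\,\tilde k^{-1}\quad(k\in K_i),
\end{equation}
where $\tilde k\in K_i$ depends only on $k$ and on the diagonal $2\times2$
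block $\beta$ of $b$ with indices $i,i+1$. In particular $|b|$ is
$K$-invariant.

The level is introduced by the usual determinant construction (cf.\
\cite{ADK}). Let $V_i$ consist of the series in the vectors $e_j$, $j>i$. A
lattice is a real subspace lying between two of the $V_i$. For lattices
$V\supset V'$, identify $V/V'$ with the space of finitely supported vectors of
$V$ orthogonal to $V'$. Let $d(g;V,V')$ be the absolute Jacobian of the map
$g:V/V'\to gV/gV'$ of Euclidean spaces. Extend it to all pairs of lattices by
$d(g;V,V')d(g;V',V'')=d(g;V,V'')$. It equals $1$ for $g\in K$. Put
$$
J(g,b)=\prod_{i=1}^nd\bigl(b^{-1};V_i,\,g^{-1}V_{i+v(g)}\bigr),\qquad
v(g)={\rm ord}_t\det g.
$$
The factors are $n$-periodic in $i$, so the chain rule gives
\begin{equation}\label{coc}
J(h,b)\,J(g,h\cdot b)=J(g,h\cdot1)\,J(gh,b).
\end{equation}
Clearly $J(g,1)=1$, and $J(g,b)=1$ if $g\in B$ or $g=\tau$. For $k\in K_i$ only
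one factor contributes:
\begin{equation}\label{JK}
J(k,b)=\frac{\|\beta^{-1}e_{i+1}\|}{\|\beta^{-1}k^{-1}e_{i+1}\|}
=\frac{a_i(b)}{a_i(k\cdot b)}.
\end{equation}
For $\kappa\in\RR$ define
$$
U_\kappa(g)f(b)=J(g,b)^{-\kappa/n}f(g\cdot b).
$$
By (\ref{coc}), $g\mapsto U_\kappa(g^{-1})$ is a projective action of $G$ on
functions on $G/K$. It has level $\kappa$ (see (\ref{Lie}) below). The critical
level is $\kappa=-n$.

\subsection{Whittaker functions and the Pasquier-Gaudin operator}

Fix real couplings $q_i$, $i\in\ZZ/n$, and put $\Lambda=(q_1\cdots q_n)^2$. A
Whittaker function is a function on $G/K$ such that
\begin{equation}\label{Wh}
f(ub)=\exp\Big\{2\pi\imath\sum_{i=1}^nq_iu_{i+1,i}\Big\}f(b),\qquad u\in N.
\end{equation}
It is determined by $\Psi(x)=f({\rm diag}(e^{-x_i}))$, where $x_{i+n}=x_i$. For
$\lambda\in\RR$, let $\CW_\lambda$ be the space of Whittaker functions with
$\Psi(x_1+c,\ldots,x_n+c)=e^{\imath\lambda c}\Psi(x)$ that are square
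integrable modulo these shifts. Right translations make it a unitary
representation of $B$.

The Toda Hamiltonians are the coefficients of
$$
\mathsf{t}(s)=\sum_M\ \prod_{i\in M}4\pi^2q_i^2e^{2(x_i-x_{i+1})}
\prod_{j\notin M\cup(M+1)}(s-\partial_{x_j}),
$$
where $M$ runs over the subsets of $\ZZ/n$ disjoint from $M+1$. The Baxter
operator $\CQ(s)$ has the kernel
\begin{equation}\label{PG}
\CQ(x,y|s)=2^n\exp\Big\{s\sum_{i=1}^n(x_i-y_i)
-\pi\sum_{i=1}^n\Big(e^{2(x_i-y_i)}+q_i^2e^{2(y_i-x_{i+1})}\Big)\Big\}.
\end{equation}
For $\Lambda\neq0$ this is the operator of \cite{PG}. For $q=(1,\ldots,1,0)$ it
is the operator of \cite{GLO1}. Its eigenvalue on the class one
$\mathfrak{gl}_{\ell+1}$-Whittaker function with parameters $\gamma_j$ is
then\footnote{The shifts by $\rho_j$ printed in the eigenvalue in
\cite[Theorem 5.1]{GLO1} should be omitted; compare \cite[Theorem 2.1]{GLO2}.}
\begin{equation}\label{Linf}
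L_\infty(s)=\prod_{j=1}^{\ell+1}\pi^{-\frac{s-\imath\gamma_j}{2}}\,
\Gamma\Big(\frac{s-\imath\gamma_j}{2}\Big).
\end{equation}

\begin{lem}[Pasquier-Gaudin]\label{TQ}
The kernels satisfy
$$
\mathsf{t}(s)\CQ(s)=(2\pi)^n\bigl(\CQ(s+2)+(-1)^n\Lambda\,\CQ(s-2)\bigr).
$$
If $\Lambda\neq0$, then $\CQ(s)$ is an entire family of bounded operators in
$\CW_\lambda$.
\end{lem}
\Proof Put $X_j=2\pi e^{2(x_j-y_j)}$ and
$Y_j=2\pi q_{j-1}^2e^{2(y_{j-1}-x_j)}$. The operator $\mathsf{t}(s)$ multiplies
(\ref{PG}) by $\sum_M\prod_iX_iY_{i+1}\prod_j(X_j-Y_j)$. Every monomial
containing some $X_iY_{i+1}$ cancels, which leaves
$\prod X_j+(-1)^n\prod Y_j$. This is the stated identity. Next, with
$w=\sum(x_i-y_i)$ we have $\sum Y_j\geq2\pi n\Lambda^{1/n}e^{-2w/n}$. So for
$\Lambda\neq0$ the kernel is dominated by an integrable function of $x-y$,
locally uniformly in $s\in\mathbb{C}$. $\Box$

\subsection{Representations of higher depth}

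Forgetting the entries of height greater than $p$ gives a finite-dimensional
quotient group $B_p$ of $B$. The representations $\CW_\lambda$ factor through
$B_1$. To see more of $B$, take $p=nm$. The Lie algebra $\fb_p$ of $B_p$ has
the basis
\begin{equation}\label{basis}
E_{ii}t^r\ \ (0\leq r\leq m),\qquad E_{ij}t^r\ \ (1\leq r\leq m),\qquad
E_{ji}t^r\ \ (0\leq r<m),
\end{equation}
where the indices lie in $[1,n]$ and $i<j$. The elements $E_{ii}t^m$, which are
those of height $p$, are central.

Let $P\subset B_p$ consist of the elements that are lower triangular as
$n\times n$ matrices of series. For $\xi=(\xi_{ir})\in\RR^{n(m+1)}$, define a
functional on $\fb_p$ by $\xi(E_{ii}t^r)=\xi_{ir}$, with $\xi=0$ on the other
basis elements. Let $\sigma_\xi$ be the representation of $B_p$ unitarily
induced from the character $\exp Z\mapsto e^{\imath\xi(Z)}$ of $P$. We call $m$
its depth. We say that $\xi$ is regular if $\xi_{1m},\ldots,\xi_{nm}$ are
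distinct.

\section{Universal Baxter operator}

\subsection{Spherical Hecke algebra of the loop group}

The group $G$ has no Haar measure, so we work with measures instead of
biinvariant functions. A measure $\nu$ on $B$ defines the operator
$T_\nu f(b)=\int_Bf(bc)\,d\nu(c)$. As in \cite{GLO1}, we impose a decay
condition rather than compact support.

\begin{de}
A Hecke measure of level $\kappa$ is a positive Borel measure $\nu$ on $B$ such
that all polynomials in the matrix entries are integrable, and $T_\nu$ commutes
with $U_\kappa(g)$, for all $g\in G$, on non-negative Borel functions. The
Hecke algebra $\CH_\kappa$ is the complex span of these measures, with
convolution as the product. We write $\CH=\CH_{-n}$.
\end{de}

\begin{lem}\label{crit}
The operator $T_\nu$ commutes with $U_\kappa(G)$ if and only if $\nu$ is
$\tau$-invariant and $a_i^{-\kappa/n}\nu$ is $K_i$-invariant for every $i$.
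\end{lem}
\Proof Write $U=U_\kappa$. By (\ref{coc}) and (\ref{JK}), the stated conditions
mean that $\nu(U(k)f)=\nu(f)$ for all $k\in K$. This is the commutation
relation for $k$, evaluated at $b=1$. Conversely, assume it and write
$gb=(g\cdot b)k$. By (\ref{coc}),
$$
T_\nu U(g)f(b)=\nu\bigl(U(b)U(g)f\bigr)
=J(g,b)^{-\kappa/n}\,\nu\bigl(U(k)U(g\cdot b)f\bigr)=U(g)T_\nu f(b).\quad\Box
$$

Put $a^\rho=\prod_{i=1}^na_i^{\rho_i}$ with $\rho_i=\frac{\ell}{2}+1-i$. Given
$\nu\in\CH$, take its image under $t=0$ and multiply by $a^\rho$. By Lemma
\ref{crit}, the result is an $O(n)$-invariant measure on $GL(n,\RR)/O(n)$. We
call it the reduction of $\nu$. Reduction respects convolution.

\begin{prop}
If $\kappa\neq-n$, every element of $\CH_\kappa$ is supported on the scalar
matrices $B\cap\RR[[t]]$.
\end{prop}
\Proof Let $\nu$ be a Hecke measure, $\bar\nu$ its image in $A$, and
$c=-\kappa/n-1\neq0$. For $\beta\in GL(2,\RR)$, the distribution of
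$(a_1,a_2)(k\cdot\beta)$ under the measure $a_1(k\cdot\beta)^{-1}dk$ on $O(2)$
is symmetric. This is the Weyl invariance of zonal spherical functions. Hence
$a_i^c\bar\nu$ is symmetric in $a_i,a_{i+1}$, and so $(a^\rho)^c\bar\nu$ is
$S_n$-invariant. But $\bar\nu$ is itself cyclically invariant. Thus $a^\rho$
equals its cyclic shifts almost everywhere, which means $a_1=\cdots=a_n$.

The support of $\nu$ is $K$-stable. For $b$ in it, the length $a_i(k\cdot b)$
of the first row of $k\beta$ is therefore independent of $k\in K_i$. So $\beta$
is scalar and $k\cdot b=kbk^{-1}$. It follows that all $K$-conjugates of $b$
lie in $B$. Conjugating by ${\rm diag}(t^{r_1},\ldots,t^{r_n})\,o$ with
$o\in O(n)$, we see that every $obo^{-1}$ is a diagonal $n\times n$ matrix of
series. Hence $b$ is scalar. $\Box$

\subsection{Universal Baxter operator in $\CH$}

\begin{te}\label{Main}
For ${\rm Re}\,s>0$ let $\phi_s$ be the following product measure on $B$:
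\begin{equation}\label{UBO}
d\phi_s(b)=\prod_{j=1}^{n}\Big(2a_j^s\,e^{-\pi a_j^2}\,\frac{da_j}{a_j}\,
\prod_{i>j}e^{-\pi b_{ij}^2}\,db_{ij}\Big).
\end{equation}

\noindent i) The measure $\phi_s$ belongs to $\CH$, and its reduction is
(\ref{GLO}).

\noindent ii) For arbitrary couplings $q_i$, the action of $\phi_s$ on the
functions (\ref{Wh}) descends to the operator $\CQ(s)$ with the kernel
(\ref{PG}).

\noindent iii) If $\Lambda\neq0$, then $\CW_\lambda$ has an orthonormal basis
of common eigenfunctions of $\CH$. Each of them satisfies
$\mathsf{t}(s)\Psi=\mathsf{p}(s)\Psi$ for a polynomial $\mathsf{p}$, and the
eigenvalue $L(s)$ of $\phi_s$ extends to a non-zero entire solution of
$$
\mathsf{p}(s)L(s)=(2\pi)^n\bigl(L(s+2)+(-1)^n\Lambda\,L(s-2)\bigr).
$$

\noindent iv) Let $m\geq13$ be a prime with $m\equiv3\pmod 5$. For almost all
$\xi$ of depth $m$, the representation $\sigma_\xi$ has an orthonormal basis of
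common eigenvectors of $\CH$. The eigenvalues $L(s)$ of $\phi_s$ on these
vectors extend to pairwise distinct entire functions. As $m$ and $\xi$ vary,
these representations separate finite measures on $B$.

\noindent v) The algebra $\CH$ is commutative.
\end{te}

For $q=(1,\ldots,1,0)$ the functions (\ref{Wh}) depend only on the value of $b$
at $t=0$. Parts i) and ii), together with (\ref{Linf}), then give Theorem 5.1
of \cite{GLO1}, whose modified Whittaker function is
$\Phi(g)=(a^{-\rho}f)(g^{-1})$. By iv), the function $L(s)$ determines the
eigenvector in $\sigma_\xi$, and hence the eigenvalue of every Hecke operator.
The arithmetic condition on $m$ is used only in Lemma \ref{indep}.

\medskip
\noindent{\it Proof of i) and ii)}.
{\it i)}. The function $|b|^{\imath\,{\rm Im}\,s}$ is bounded and
$K$-invariant, so we may assume that $s$ is real. The moment condition and the
$\tau$-invariance are clear.

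Fix $i$. Divide $\ZZ$ into the pairs $\{i,i+1\}+n\ZZ$ and singletons, and cut
$b$ into blocks accordingly. The measure $a_i\phi_s$ is a product over the
blocks, taken modulo periodicity. The factor of the diagonal block $\beta$ is
$$
4\,(\det\beta)^{s+1}e^{-\pi\|\beta\|^2}\cdot
\frac{da_i\,da_{i+1}\,db_{i+1,i}}{a_i\,a_{i+1}^2}.
$$
The fraction is the left Haar measure of the triangular group, that is, the
invariant measure on $GL(2,\RR)/O(2)$. So this factor is $K_i$-invariant. For
fixed $\beta$, formula (\ref{act}) shows that $k\in K_i$ fixes the other
diagonal entries and acts on each off-diagonal block by an orthogonal
transformation. This preserves the Gaussian measure of the block. Hence
$a_i\phi_s$ is $K_i$-invariant, and $\phi_s\in\CH$ by Lemma \ref{crit}.

The invariant measure on $GL(n,\RR)/O(n)$ is $\prod a_i^{-i}\,db$, where $db$
is Lebesgue measure on triangular matrices. Since
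$s-1+\rho_i=(s+\frac{\ell}{2})-i$, the reduction has the density (\ref{GLO}).

{\it ii)}. Write ${\rm diag}(e^{-x_i})\,c=u\,{\rm diag}(e^{-y_i})$ with
$u\in N$. Then $a_i(c)=e^{x_i-y_i}$ and
$u_{i+1,i}=e^{y_i-x_{i+1}}c_{i+1,i}$. In $T_{\phi_s}f$ the entries of height at
least two integrate to $1$. The entry $c_{i+1,i}$ gives
$$
\int_\RR\exp\{-\pi z^2+2\pi\imath q_ie^{y_i-x_{i+1}}z\}\,dz
=\exp\{-\pi q_i^2e^{2(y_i-x_{i+1})}\}.
$$
The diagonal entries give the remaining factors of (\ref{PG}). $\Box$

\section{Hecke operators and the Laplace operator}

Fix $p\geq1$. In the enveloping algebra of $\fb_p$ consider
$$
\Delta=\sum_{j=1}^n\Big(E_{jj}^2+2\sum_{j<i\leq j+p}E_{ij}^2\Big).
$$
We use the following results of Nelson \cite{Ne} on the sum of squares of a
basis of a Lie algebra. In a unitary representation it is essentially
self-adjoint on smooth vectors. Its eigenvectors are smooth vectors. Each
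element of the enveloping algebra is bounded relative to some power of it.

\begin{prop}\label{Lap}
For $\nu\in\CH$ and any unitary representation $\sigma$ of $B_p$, the operator
$\sigma(\nu)$ preserves the eigenspaces of $\sigma(\Delta)$.
\end{prop}
\Proof We may assume that $\nu$ is a Hecke measure. We first write down the
infinitesimal action of $G$. One has $\mathfrak{g}=\fb\oplus\fk$, where
$\fb={\rm Lie}\,B$ and $\fk$ consists of the skew-symmetric band matrices. Put
$\tilde Z=b^{-1}Zb$. The vector fields $\partial_Z$ given by
$\dot b=b\tilde Z_\fb$ describe the action on $G/K$, and satisfy
$[\partial_Y,\partial_Z]=-\partial_{[Y,Z]}$. Define the derivation
$Z'_{ij}=(i-j)Z_{ij}$, and set
$$
\vartheta=b'b^{-1},\qquad \omega(Y,Z)=\Tr Y'Z,\qquad
\wh Z=-\partial_Z+\Tr Z\vartheta.
$$
The form $\omega$ is skew and vanishes on $\fb$ and on $\fk$. We have
$\partial_Y\vartheta=b(\tilde Y_\fb)'b^{-1}$ and
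$\tilde Y'=b^{-1}(Y'+[Y,\vartheta])b$. Therefore
$$
\partial_Y\Tr Z\vartheta-\partial_Z\Tr Y\vartheta
=\omega(\tilde Y,\tilde Z)=\omega(Y,Z)-\Tr[Y,Z]\vartheta,
$$
and so
\begin{equation}\label{Lie}
[\wh Y,\wh Z]=\wh{[Y,Z]}-\omega(Y,Z).
\end{equation}
On traceless loops these are the relations of $\wh{\mathfrak{sl}}_n$ at level
$-n$. For $Z\in\fb$, the operator $-\wh Z$ generates left translations. For
$Z=E_{i,i+1}-E_{i+1,i}$ we have
$\Tr Z\vartheta=b_{i+1,i}/a_i=\partial_Z\log a_i$. By (\ref{JK}), $-\wh Z$ then
generates $U_{-n}(e^{\varepsilon Z})$.

Let $\CD$ be spanned by the products of functions in $C_c^\infty(B_p)$ with
polynomials in all the entries. It consists of $\nu$-integrable functions and
is stable under $\wh Z$ for band matrices $Z$. By Lemma \ref{crit}, the
operators $U_{-n}(k)$ preserve $\nu$ and the norm of $L^1(\nu)$. Integrating
along the one-parameter subgroup and using Fubini's theorem, we get
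\begin{equation}\label{kill}
\nu(\wh ZF)=0,\qquad F\in\CD,
\end{equation}
for $Z=E_{i,i+1}-E_{i+1,i}$. By (\ref{Lie}), this extends to the Lie algebra
generated by these elements. The $E_{i+1,i}$ generate all traceless polynomial
loops of positive height. By induction on the height, (\ref{kill}) therefore
holds for $Z=Y-Y^T$ with any such loop $Y$.

Choose bases $\{H_j\}$ of the traceless diagonal matrices and $\{Z_\alpha\}$ of
the traceless polynomial loops of positive height. Take them orthonormal for
$\Tr YZ^T$, with each $Z_\alpha$ a root vector. The Sugawara operator
$$
\Omega=\sum_j\wh H_j^{\,2}+2\sum_\alpha\wh{Z_\alpha^T}\,\wh Z_\alpha
$$
is a finite sum on each element of $\CD$. It commutes with the diagonal
matrices and the scalar series. Let $e=E_{i+1,i}$ and $h=[e,e^T]$. In
$[\Omega,\wh e]$ the terms from adjacent heights cancel by the invariance of
the trace form, as in \cite[Theorem 2.6]{Kac}. Since $\omega(e,e^T)=1$, what
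remains is
$$
[\Omega,\wh e]=(2\wh h-2)\wh e-2(\wh h-1)\wh e=0.
$$
Thus $\Omega$, as a differential operator from functions on $B_p$ to functions
on some $B_{p'}$, commutes with left translations.

Let $\Delta_0=\sum H_j^2+2\sum Z_\alpha^2$. Write $\Delta_0^L$ and $\Delta_0^R$
for its actions by left and right translations. At $b=1$ the operators $\wh Z$,
$Z\in\fk$, vanish, so $\Omega f(1)=\Delta_0^Lf(1)=\Delta_0^Rf(1)$. By left
invariance, $\Omega f=\Delta_0^Rf$ for $f\in C_c^\infty(B_p)$. On the other
hand, (\ref{kill}) gives $\nu(\Omega f)=\nu(\Delta_0^Lf)$. As $\Delta-\Delta_0$
is a sum of squares of central elements, we obtain
$\nu(\Delta^Rf)=\nu(\Delta^Lf)$.

This extends to $f(b)=\langle\sigma(b)v,w\rangle$ with $v,w$ smooth. Indeed,
take $\chi\in C_c^\infty(\RR)$ equal to $1$ near $0$. The cutoffs
$\chi(\|b\|^2/R)\chi(\|\log a\|^2/R)$ on $B_p$ have left and right derivatives
bounded uniformly in $R\geq1$, so dominated convergence applies. Hence
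$\langle\sigma(\nu)\sigma(\Delta)v,w\rangle
=\langle\sigma(\nu)v,\sigma(\Delta)w\rangle$. Essential self-adjointness now
gives the claim. $\Box$

\medskip
The Laplace operator can in turn be recovered from the Baxter operators. Put
$\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$.

\begin{lem}\label{large}
Suppose that the scalar series act in $\sigma$ by a character. There are a
constant $c$ and a function $\zeta(s)$ with $|\zeta|=1$ such that, for every
smooth vector $v$ and $s\to+\infty$,
$$
\sigma(\phi_s)v=\zeta(s)\,\Gamma_\RR(s)^n
\Big(v+\frac{1}{4s}\bigl(\sigma(\Delta)+c\bigr)v+O(s^{-3/2})\Big).
$$
\end{lem}
\Proof The measure $\Gamma_\RR(s)^{-n}\phi_s$ is a probability measure. Let
$\log\bar a$ be the mean of $\log a_i$. Write $b=\bar a(1+Z)e^Y$, where $Y$ is
diagonal and $Z_{ij}=b_{ij}/a_j$ for $i>j$. The variables $Y_i$ and $Z_{ij}$
are centered and uncorrelated. Their variances are $\frac1{2s}+O(s^{-2})$ and
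$\frac1{s-2}$ respectively, and their third absolute moments are $O(s^{-3/2})$.
Expand $\sigma((1+Z)e^Y)v$ to second order. By unitarity the cubic bound on the
remainder holds globally. In $\log(1+Z)=Z-\frac12Z^2+\cdots$, the mean of the
matrix $Z^2$ is a scalar series, which produces $c$. The other terms of second
order produce $\Delta/4s$. $\Box$

\section{Spectrum of the Laplace operator}

In this section $p=nm$, with $m$ as in Theorem \ref{Main} iv), and $\xi$ is
regular.

\subsection{Realization by differential operators}

The Gauss decomposition identifies $P\backslash B_p$ with the set of matrices
$1+x$, where $x=\sum_{i<j}\sum_{a=1}^mx_{ij,a}E_{ij}t^a$. Let $y_{ij,a}$ be the
dual variables. We identify a polynomial in $x,y$ with its Weyl quantization:
$y$ acts by $-\imath\partial_x$, and monomials by symmetrized products. Then
$\sigma_\xi(Z)=\imath\mu_Z$, where
$$
\mu_Z(x,y)=\xi(Z^x)+\langle y,(Z^x)_+(1+x)\rangle,\qquad Z^x=(1+x)Z(1+x)^{-1}.
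$$
Here $+$ denotes the strictly upper triangular part of an $n\times n$ matrix of
series.

Write $\mu_Z^\eta$ for the result of replacing each $\xi_{ir}$ by
$\eta^{m-r}\xi_{ir}$. For a fixed pair $i<j$ we drop the indices $ij$ and put
$$
u_r=\eta^{m-r}(\xi_{ir}-\xi_{jr})\quad(1\leq r\leq m),\qquad
u_0=\tfrac12\eta^m(\xi_{i0}-\xi_{j0}),\qquad z_r=\sum_au_{a+r}x_a.
$$
Variables with indices out of range are zero. On the basis (\ref{basis}),
\begin{equation}\label{mu}
\mu^\eta_{E_{ii}t^r}=\eta^{m-r}\xi_{ir}+\langle y,[x,E_{ii}t^r]\rangle,\qquad
\mu^\eta_{E_{ij}t^r}=y_r+\cdots,\qquad \mu^\eta_{E_{ji}t^r}=z_r+\cdots,
\end{equation}
where the dots have order at least two in $x,y$.

Give $x_{ij,a}$ the weight $na+i-j$, give $y_{ij,a}$ the weight $p-(na+i-j)$,
and give $\eta$ the weight $n$. All weights are positive, and $\mu_Z^\eta$ is
homogeneous of weight $p-{\rm ht}\,Z$. So the last two polynomials in
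(\ref{mu}) equal $y_r$ and $u_mx_{m-r}$, up to terms in coordinates of smaller
weight that vanish at $x=y=0$. Since $u_m\neq0$, induction on the weight gives
the following property, both for functions and for operators.

\begin{itemize}
\item[(T)] For $\epsilon>0$, each $\epsilon x_{ij,a}$ and $\epsilon y_{ij,a}$
is a polynomial without constant term in the
$\mu^\eta_Z(\epsilon x,\epsilon y)$ with ${\rm ht}\,Z<p$. Its coefficients are
polynomial in $\eta$ and independent of $\epsilon$.
\end{itemize}

In particular, $\Theta=1+|x|^2+|y|^2$ lies in the image of the enveloping
algebra. Therefore the sum of squares of any basis of $\fb_p$ has compact
resolvent in $\sigma_\xi$, and its eigenvectors are Schwartz functions.

\begin{lem}\label{faith}
A finite complex measure on $B_p$ that acts by zero in almost all $\sigma_\xi$
is zero.
\end{lem}
\Proof By continuity it acts by zero in all $\sigma_\xi$. The group $B_p$ is
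exponential solvable. By the theorems of Bernat and Pukanszky \cite{Be}, its
irreducible unitary representations correspond bijectively to coadjoint orbits.
The representation attached to the orbit of $\xi$ is induced from any real
polarization $\mathfrak{p}$ for which $\xi+\mathfrak{p}^\perp$ lies in the
orbit.

Now $\mu$ is the moment map of a twisted cotangent bundle of $P\backslash B_p$,
and by (T) it is an embedding. So the action on this bundle is transitive. The
orbit of $\xi$ thus has dimension $2\dim P\backslash B_p$ and contains
$\xi+({\rm Lie}\,P)^\perp$. Hence it corresponds to $\sigma_\xi$.

Solving (\ref{mu}) for $x$, $y$ and the $\xi_{ir}$ in order of increasing
weight, we see that these orbits contain all functionals with distinct values
on the $E_{ii}t^m$. In $L^2(B_p)$ these central elements have Lebesgue joint
spectrum. So almost all irreducible components of $L^2(B_p)$ are among the
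$\sigma_\xi$, and the measure acts by zero in $L^2(B_p)$. $\Box$

\subsection{Harmonic approximation}

Write $\Delta=\sum w_ZZ^2$, where $Z$ runs over (\ref{basis}) and
$w_Z\in\{1,2\}$. By (\ref{mu}), the polynomial $\sum w_Z(\mu_Z^\eta)^2$ has no
linear part in $x,y$. Its quadratic part is
$$
h_\eta=2\sum_{i<j}h^{ij},\qquad
h^{ij}=\sum_{a=1}^my_a^2+\sum_{r=0}^{m-1}z_r^2-2\sum_{r,a}u_ry_{a+r}x_a.
$$
At $\eta=0$ we have $h^{ij}=\sum_a(y_a^2+u_m^2x_a^2)$. So for small $\eta$ the
form $h_\eta$ is positive definite, and its eigenvalues as an operator are
\begin{equation}\label{osc}
4\sum_{i<j}\sum_{a=1}^m\omega_{ij,a}(\eta)\Big(k_{ij,a}+\frac12\Big),\qquad
k_{ij,a}\in\ZZ_{\geq0}.
\end{equation}
Here $\omega_{ij,a}$ are the frequencies of the Hamiltonian flow of
$\frac12h^{ij}$.

\begin{lem}\label{indep}
For almost all $\xi$, every non-trivial integer combination
$\sum l_{ij,a}\,\omega_{ij,a}(\eta)$ is an analytic function whose order of
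vanishing at $\eta=0$ is less than $m/2$.
\end{lem}
\Proof In the variables $y,z$, Hamilton's equations for $\frac12h^{ij}$ are
$$
\dot y_a=\sum_ru_ry_{a+r}-\sum_ru_{a+r}z_r,\qquad
\dot z_r=\sum_au_{a+r}y_a-\sum_cu_cz_{r+c}.
$$
Put $u(\zeta)=\sum u_r\zeta^r$, $y(\zeta)=\sum y_a\zeta^a$ and
$z(\zeta)=\sum z_r\zeta^{-r}$. The equations become
$$
\dot y(\zeta)+\dot z(\zeta)=u(\zeta^{-1})y(\zeta)-u(\zeta)z(\zeta).
$$
If $u(\zeta)+u(\zeta^{-1})=0$, the linear form $y(\zeta)+z(\zeta)$ is thus an
eigenvector of the flow with eigenvalue $-u(\zeta)$. For small $\eta$ there are
$2m$ such points $\zeta=e^{\pm\imath\theta}$, with $\theta$ real and close to
$\theta_a=(2a-1)\pi/2m$, $1\leq a\leq m$. The corresponding forms are
independent by the Vandermonde determinant. So
$\omega_a=|u(e^{\imath\theta})|$, which is analytic in $\eta$.

Define $v_r$, independent of $\eta$, by $u_{m-r}=u_mv_r\eta^r$. Write
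$$
u(e^{\imath\theta})=u_me^{\imath m\theta}(1+X-\imath Y),\qquad
X-\imath Y=\sum_{r=1}^mv_r\eta^re^{-\imath r\theta}.
$$
Then $\theta=\theta_a+Y(\theta_a)/m+O(v^2)$ and
$|1+X-\imath Y|=1+X+\frac12Y^2+O(v^3)$. Hence the part of $\omega_a$ quadratic
in $v$ is
\begin{equation}\label{quad}
\frac{|u_m|}{2}\sum_{r,r'}\Big(1-\frac{r+r'}{m}\Big)v_rv_{r'}\,\eta^{r+r'}
\sin r\theta_a\,\sin r'\theta_a.
\end{equation}

On each connected component of the regular set, the Taylor coefficients in
$\eta$ are rational functions of $\xi$. There are countably many vectors $l$.
It therefore suffices to show that $l=0$ if all coefficients of
$\sum l\,\omega$ of order less than $m/2$ vanish identically on a component.

In the coefficient of $\eta^{r+1}$, the terms with $v_1v_r$ are singled out by
their degrees in the groups of variables $(\xi_{i,m-1})_i$ and
$(\xi_{i,m-r})_i$. For different pairs $i<j$, the functions $|u_m|v_1v_r$ have
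poles on different hyperplanes $\xi_{im}=\xi_{jm}$, so they are linearly
independent. Thus (\ref{quad}) gives, for each pair separately,
$$
\sum_al_a\sin\theta_a\sin r\theta_a=0,\qquad 2\leq r+1<m/2.
$$
In other words, $C_k=\sum_al_a\cos k\theta_a$ depends only on the parity of $k$
for $0\leq k<m/2$.

We also have $C_{2m-k}=-C_k$. For $d$ prime to $2m$, an automorphism of the
$4m$-th cyclotomic field sends every $C_k$ to $C_{dk}$. Take $d=(2m-1)/5$,
which is an odd integer less than $m/2$. From $C_1=C_5$ we get
$C_1=C_d=C_{2m-1}=-C_1$. Next, $C_2=C_0$ is an integer, so $d=m-2$ gives
$C_2=C_{2m-4}=-C_4=-C_2$. Hence $C_0=C_1=C_2=0$.

Every $C_k$ with $0<k<m$ is conjugate to $C_1$ or to $\pm C_2$, so it vanishes
as well. The matrix $(\cos k\theta_a)$, $0\leq k<m$, is invertible, because the
numbers $\cos\theta_a$ are distinct. Therefore $l=0$. $\Box$

\subsection{Simplicity of the spectrum}

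\begin{prop}\label{simple}
For almost all $\xi$, the operator $\sigma_\xi(\Delta)$ has simple discrete
spectrum.
\end{prop}
\Proof Take $\xi$ as in Lemma \ref{indep}. For $R>0$ let $\delta_R$ be the
automorphism $Z\mapsto R^{{\rm ht}\,Z}Z$ of $\fb_p$, and put
$$
A_Z=\sigma_\xi(\delta_RZ),\qquad H(R)=-\sum w_ZA_Z^2.
$$
The operator $H(R)$ is unitarily equivalent to
$-\sigma_{\xi\circ\delta_R}(\Delta)$. Its quadratic form is polynomial in $R$
and has a domain independent of $R$, and its resolvent is compact. By the
Rellich-Kato theorem \cite[Theorem VII.3.9 and Remark VII.4.22]{Kat}, there is
an orthonormal basis of eigenvectors that, together with their eigenvalues,
depend analytically on $R\in(0,\infty)$.

We shall show that no two of these eigenvalue branches coincide identically.
Then $H(R)$ has simple spectrum for all but countably many $R$. The eigenvalues
are measurable in $\xi$ by the minimax principle, so the proposition follows
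from Fubini's theorem. Below, $\psi=\psi(R)$ is one of the normalized branches,
$R\to\infty$, and constants may depend on the branch.

{\it Step 1: a rough bound}. The $A_Z$ of height $p$ are scalars of size
$O(R^p)$. Remove their contribution from $H(R)$. Call the resulting operator
$H_1$ and its eigenvalue $E\geq0$. Differentiating the quadratic form gives
$R\,dE/dR\leq2(p-1)E$. Hence $E=O(R^{2p-2})$.

Let $M_k$ be the maximum of $\|W\psi\|$ over the products $W$ of $k$ operators
$A_Z$ of height less than $p$. The commutator $[H_1,W]$ is a combination of such
products of length $k+1$ with bounded coefficients, and of length $k$ with
coefficients $O(R^p)$. From
$$
\sum_{{\rm ht}\,Z<p}w_Z\|A_ZW\psi\|^2
=E\|W\psi\|^2+\langle[H_1,W]\psi,W\psi\rangle
$$
we get $M_{k+1}^2\leq(E+CR^p)M_k^2+CM_{k+1}M_k$. By induction,
\begin{equation}\label{Mk}
M_k=O(R^{(p-1)k}).
\end{equation}

{\it Step 2: rescaling}. Put $\eta=R^{-n}$ and $\epsilon=R^{-p/2}=\eta^{m/2}$.
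For each coordinate $x$ of weight $d$, substitute $R^{d-p/2}x$ for $x$. This
defines a unitary transformation, and we keep the notation $\psi$ for the
transformed vector. By homogeneity, $A_Z$ becomes
$\imath R^p\mu_Z^\eta(\epsilon x,\epsilon y)$. Thus $H(R)$ becomes a scalar
plus $R^pF(R)$, where
\begin{equation}\label{F}
F(R)=h_\eta+\sum_{j\geq1}\epsilon^jW_j(\eta).
\end{equation}
The sum is finite, and $W_j$ is polynomial in $\eta$ and of degree at most
$j+2$ in $x,y$. Write $F(R)\psi=e(R)\psi$.

By (T) and (\ref{Mk}), $\|\Theta^k\psi\|=O((\epsilon R)^{-2k})$ for all $k$. So
the spectral component of $\psi$ on which $\Theta>\epsilon^{-2}R^{-1}$ is
smaller than any power of $R^{-1}$, in every Schwartz norm. Splitting $\psi$ at
this threshold gives, for $j\geq1$,
$$
\epsilon^j\|\Theta^{k+1+j/2}\psi\|\leq CR^{-1/2}\|\Theta^{k+1}\psi\|.
$$
An operator $W$ of degree $d$ satisfies
$\|\Theta^kW\psi\|\leq C\|\Theta^{k+d/2}\psi\|$, and the coefficients of
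$h_\eta-h_0$ are $O(\eta)$. Therefore
\begin{equation}\label{pert}
\|\Theta^k(F-h_0)\psi\|+\Big\|\Theta^kR\frac{dF}{dR}\psi\Big\|
\leq CR^{-1/2}\|\Theta^{k+1}\psi\|.
\end{equation}

{\it Step 3: the branch stays bounded}. Since $h_0$ is a positive definite
oscillator, $\|\Theta^{k+1}\psi\|\leq C\|\Theta^kh_0\psi\|$. Together with
(\ref{pert}) this gives, for large $R$,
\begin{equation}\label{ell}
\|\Theta^{k+1}\psi\|\leq C|e(R)|\,\|\Theta^k\psi\|.
\end{equation}
Now $de/dR=\langle(dF/dR)\psi,\psi\rangle$. So (\ref{pert}) and (\ref{ell})
with $k=0$ imply $|de/dR|\leq CR^{-3/2}|e|$. Hence $e(R)$ is bounded. By
(\ref{ell}), all Schwartz norms of $\psi$ are bounded too, and (\ref{F}) gives
\begin{equation}\label{quasi}
\|(h_\eta-e(R))\psi\|=O(\eta^{m/2}).
\end{equation}

{\it Step 4: separation of branches}. Suppose that two branches have the same
eigenvalue for all $R$. Then (\ref{quasi}) holds for two orthonormal vectors
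with the same $e(R)$. So two of the numbers (\ref{osc}), with different
multi-indices, lie within $O(\eta^{m/2})$ of $e(R)$. As $e(R)$ is bounded, only
finitely many multi-indices can occur. This contradicts Lemma \ref{indep} for
small $\eta$. $\Box$

\section{Completeness of Baxter operators}

\noindent{\it End of the proof of Theorem \ref{Main}}.
{\it iv)}. By Propositions \ref{Lap} and \ref{simple}, for almost all $\xi$ the
eigenbasis of $\sigma_\xi(\Delta)$ diagonalizes all of $\CH$. By Lemma
\ref{large}, the function $L(s)$ determines the eigenvalue of $\Delta$. So
different basis vectors have different functions $L(s)$.

In $\sigma_\xi(\phi_s)$, the integral over the entries of height $p$ is
Gaussian. It produces the factor $\prod_i\exp(-\xi_{im}^2/4\pi a_i^2)$. If all
$\xi_{im}$ are non-zero, the remaining integral converges for every $s$, so
$L(s)$ is entire.

By Dirichlet's theorem there are infinitely many admissible $m$. A finite
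measure on $B$ is determined by its images in the corresponding groups
$B_{nm}$. Lemma \ref{faith} therefore gives the last assertion.

{\it v)}. Let $\nu_1,\nu_2\in\CH$, and let $\nu_2^*$ be the complex conjugate
of the image of $\nu_2$ under inversion. The three measures act by diagonal
operators in the bases of iv). Hence $\nu_1$ commutes with both $\nu_2$ and
$\nu_2^*$.

{\it iii)}. In $\CW_\lambda$ the element $-\Delta$ acts as
$-\sum\partial_{x_i}^2+8\pi^2\sum q_i^2e^{2(x_i-x_{i+1})}$. For $\Lambda\neq0$
the potential tends to infinity modulo simultaneous shifts, so the resolvent is
compact. By Proposition \ref{Lap} and the proof of v), $\CH$ acts on the
finite-dimensional eigenspaces by commuting normal operators. This gives the
basis.

The eigenvalue $L(s)$ is entire by ii) and Lemma \ref{TQ}, and it is non-zero
by Lemma \ref{large}. Applying the identity of Lemma \ref{TQ} to $\Psi$ shows
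that $\mathsf{t}(s)\Psi$ is proportional to $\Psi$, and gives the difference
equation. $\Box$

\medskip
For the Baxter family itself, commutativity can also be checked by a direct
calculation that does not use Sections 4 and 5. It rests on an affine version
of a formula of Piatetski-Shapiro and Rallis, in the form given in
\cite[Proposition 2.1]{GL}. The group $B_p$ is unimodular, with Haar measure
$|b|^{-p-1}db$. For $c\in B$, let $c_I$ be the submatrix with indices in
$I=[j,j+r]$, and put $D_{j,r}=\det(1+c_I^Tc_I)$. Let $\check\phi_s$ be the image
of $\phi_s$ under inversion.

\begin{prop}
Let $u=s+s'+p$. The images in $B_p$ of $\phi_s*\check\phi_{s'}$ and of
$\check\phi_{s'}*\phi_s$ both have the density
$$
2^n\,\Gamma_\RR(u)^n\,|c|^{s+p}\prod_{j=1}^nD_{j,p}^{-u/2}\,D_{j,p-1}^{(u-1)/2}.
$$
\end{prop}
\Proof The first density is
$4^n|c|^{s+p}\int|b|^{u-1}e^{-\pi\|cb\|^2-\pi\|b\|^2}db$. This integral
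factorizes over the columns of $b$. For the $j$-th column we use
$$
2\int_{v_1>0}v_1^{u-1}e^{-\pi\langle Mv,v\rangle}dv
=\Gamma_\RR(u)\,(\det M)^{-1/2}\,\bigl((M^{-1})_{11}\bigr)^{(u-1)/2}
$$
with $M=1+c_I^Tc_I$ and $I=[j,j+p]$. Since $c$ is triangular,
$(M^{-1})_{11}=D_{j+1,p-1}/D_{j,p}$.

In the second density, $cb$ is replaced by $bc$, and the integral factorizes
over rows. Now $M=1+c_Ic_I^T$, and the last diagonal entry of $M^{-1}$ is
$D_{j,p-1}/D_{j,p}$. By periodicity the two products coincide. $\Box$

\medskip
Thus in $L^2(B_p)$ each $\phi_s$ commutes with the adjoint of each $\phi_{s'}$.
In particular these operators are normal, and Fuglede's theorem gives
$\phi_s*\phi_{s'}=\phi_{s'}*\phi_s$ once more.

\end{document}
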